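# The structure of compact Chern–Kähler-like manifolds with nonnegative holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ren proved that a compact Chern–Kähler-like manifold with strongly quasi-positive holomorphic sectional curvature is Kähler. We classify all compact Chern–Kähler-like manifolds with nonnegative holomorphic sectional curvature. Their universal cover is the isometric product of a rationally connected projective Kähler manifold and a complex Lie group. The same splitting holds for nonnegative $k$-Ricci curvature when $k$ is less than the dimension. We also prove, with no sign condition on its curvature, that a Chern–Kähler-like metric is Kähler whenever the tangent bundle admits some metric of positive mean curvature.

## 1. Introduction

Let $(M,h)$ be a compact connected Hermitian manifold of dimension $n\ge2$, with holomorphic tangent bundle $T_M$. Let $\nabla$, $T$ and $R$ denote the Chern connection, its torsion and its curvature. The metric is *Chern–Kähler-like* (CKL) if
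$$R(x,\bar y,z,\bar w)=R(z,\bar y,x,\bar w).$$
Then $R$ has all the Kähler symmetries, and there is only one Ricci tensor. For a constant $a\ge0$ put
$$H_a(v)=R(v,\bar v,v,\bar v)+a|v|^2\operatorname{Ric}(v,\bar v).$$
On unit vectors, $H_0$ is the holomorphic sectional curvature and $H_a$ is a *mixed curvature*.

### Known results

Lin and Ren [LR] proved that a compact CKL manifold is Kähler if $H_0\ge0$ everywhere and $H_0>0$ in all directions at one point. It is then projective and rationally connected by Zhang–Zhang [ZZ1], who extended a theorem of Yang [Ya]. At the other extreme, a CKL metric with $H_0\equiv0$ is Chern flat. Boothby [Bo] showed that $M$ is then covered by a complex Lie group, and such metrics need not be Kähler.

For *Kähler* metrics with $H_0\ge0$, Matsumura [M1, M2] proved that $M$ is a locally constant fibration over a finite étale quotient of a torus, with rationally connected fibres. Kähler metrics with nonnegative mixed curvature are treated by Chu–Lee–Zhu [CLZ] and Zhang–Zhang [ZZ2]. To my knowledge, no structure theorem was known for CKL metrics between the two extremes of [LR] and [Bo].

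### New results

**Theorem A.** *Let $(M,h)$ be compact, connected and CKL, with $H_a\ge0$ for some constant $a\ge0$.*

1. *The universal cover of $M$ is holomorphically isometric to $F\times G$. Here $F$ is a rationally connected projective manifold with a Kähler metric, and $G$ is a simply connected complex Lie group with a left-invariant Hermitian metric. Either factor may be a point. In particular, $\nabla T=0$.*
2. *The group $\Gamma=\pi_1(M)$ acts diagonally by holomorphic isometries. Its action on $G$ is free, properly discontinuous and cocompact. Thus $M$ is a locally constant fibration with fibre $F$ over the compact Chern-flat manifold $Y=\Gamma\backslash G$.*

Conversely, every such quotient in which $F$ has $H_0\ge0$ is CKL with $H_0\ge0$. So for $a=0$ the description is an equivalence.

Recall that the $k$-Ricci curvature is nonnegative if $\sum_{i=1}^kR(v,\bar v,e_i,\bar e_i)\ge0$ whenever $e_1,\dots,e_k$ are orthonormal and $v$ lies in their span. For $k<n$, averaging over the $k$-planes containing $v$ gives $H_a\ge0$ with $a=(k-1)/(n-k)$. Theorem A therefore covers every $k<n$. It fails for $k=n$ (Section 7).

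**Theorem B.** *Let $M$ be a compact connected complex manifold. Suppose that there are Hermitian metrics $g$ on $M$ and $h'$ on $T_M$ whose mean curvature $\operatorname{tr}_gR^{h'}$ is semipositive everywhere and positive definite at one point. Then every CKL metric $h$ on $M$ is Kähler. If one exists, $M$ is projective and rationally connected.*

The metrics $g$ and $h'$ need not be CKL or related to $h$. Nothing is assumed about the sign of the curvature of $h$.

**Corollary C.** *Under the hypotheses of Theorem A:*

1. *If there is one point at which $H_a$ does not vanish identically on any three-dimensional subspace, then $h$ is Kähler.*
2. *If $\pi_1(M)$ is finite, or $\chi(M)\ne0$, or $H_a>0$ in all directions at one point, then $h$ is Kähler and $M$ is projective and rationally connected.*

The theorem of Lin and Ren is the last case of (2) with $a=0$. The number three in (1) is optimal.

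### Method

We use the cyclic identity (2.4) of [LR] and, as in that paper, apply it to central vectors of the torsion. We use neither their Lie-theoretic results nor the Kähler structure theorems.

Section 3 shows that torsion on a bundle of positive minimal slope produces a subsheaf that has positive degree and is Griffiths seminegative, which is impossible. Sections 4 and 5 use this to split the universal cover. Since $M$ is not Kähler, the usual theory of rational quotients is not available to show that $F$ is compact. Section 6 proves compactness by counting jets of $L^2$ holomorphic sections.

## 2. Preliminaries

From now on $(M,h)$ is compact, connected and CKL. Unbarred vectors have type $(1,0)$, and $\mathfrak S$ denotes a cyclic sum.

### Identities

The Chern curvature has type $(1,1)$ and the torsion has no mixed part. The Bianchi identities and the CKL symmetry give
$$\nabla_{\bar z}T=0,\tag{2.1}$$
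$$\mathfrak S_{x,y,v}\big[(\nabla_xT)(y,v)+T(T(x,y),v)\big]=0,\tag{2.2}$$
$$(\nabla_xR)(y,\bar z)-(\nabla_yR)(x,\bar z)=-R(T(x,y),\bar z).\tag{2.3}$$
In particular, $T$ is holomorphic. Apply (2.3) to $v$ and sum cyclically. Since $(\nabla_xR)(y,\bar z)v$ is symmetric in $y$ and $v$, we obtain the identity of [LR, Proposition 2.1]:
$$\mathfrak S_{x,y,v}\,R(T(x,y),\bar z)v=0.\tag{2.4}$$
By Yang–Zheng [YZ], a compact CKL metric is balanced: its fundamental form satisfies $d\omega^{n-1}=0$.

**Lemma 2.1.** *Suppose that $H_a\ge0$ at a point, and let $v$ be a vector there.*

1. *If $a=0$ and $H_0(v)=0$, then $\operatorname{Ric}(v,\bar v)\ge0$.*
2. *If $R(v,\bar v,x,\bar x)=0$ for all $x$, then $v\in\ker\operatorname{Ric}$.*

*Proof.* In both cases $H_0(v)=0$. For $s\in\mathbb C$,
$$\begin{aligned}H_0(v+sx)={}&4\operatorname{Re}\big(sR(x,\bar v,v,\bar v)\big)+4|s|^2R(v,\bar v,x,\bar x)+2\operatorname{Re}\big(s^2R(x,\bar v,x,\bar v)\big)\\&+4|s|^2\operatorname{Re}\big(sR(x,\bar v,x,\bar x)\big)+|s|^4H_0(x).\end{aligned}$$
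For (1), average over $\arg s$ and let $s\to0$. This gives $R(v,\bar v,x,\bar x)\ge0$ for all $x$.

For (2), polarization gives $R(v,\bar v,\cdot,\cdot)=0$, so the first two terms vanish. If $a=0$, nonnegativity forces the third term to vanish, and then the fourth. Polarizing $R(x,\bar v,x,\bar x)=0$ gives $R(\cdot,\bar v,\cdot,\cdot)=0$. If $a>0$, then $H_a(v)=0$. The linear term of $H_a(v+sx)$ is $2a|v|^2\operatorname{Re}(s\operatorname{Ric}(x,\bar v))$, and it must vanish. ∎

### Slopes

Let $g$ be a Gauduchon metric, that is, $\partial\bar\partial\omega_g^{n-1}=0$. For a nonzero torsion-free coherent sheaf $\mathcal F$, put
$$\deg_g\mathcal F=\int_M i\Theta(\det\mathcal F)\wedge\frac{\omega_g^{n-1}}{(n-1)!},\qquad \mu(\mathcal F)=\frac{\deg_g\mathcal F}{\operatorname{rk}\mathcal F}.$$
Let $\mu_{\max}$ be the supremum of the slopes of nonzero subsheaves. Let $\mu_{\min}$ be the infimum of the slopes of nonzero torsion-free quotients. Saturating a subsheaf does not decrease its degree.

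A saturated subsheaf $S\subset T_M$ is a subbundle on an open set $M_S$ whose complement is analytic of codimension at least two. On $M_S$, let $\Pi$ be the orthogonal projection onto $S$. Put $P=1-\Pi$ and $B_x=\nabla_x\Pi$. Then $B_x=PB_x\Pi$ is the second fundamental form, and
$$R^S(x,\bar x,s,\bar s)=R(x,\bar x,s,\bar s)-|B_xs|^2.\tag{2.5}$$

We use two known results.

* **Bruasse [Br].** Holomorphic vector bundles have Harder–Narasimhan filtrations with respect to $g$. The Chern–Weil formula $\deg_gS=\int_{M_S}\operatorname{tr}_g\operatorname{tr}R^S\,dV_g$ holds. In particular, $B\in L^2$ and $\mu_{\max}(T_M)<\infty$.
* **Li–Zhang–Zhang [LZZ, Theorem 1.5].** For a holomorphic vector bundle $E$,
$$\frac{\mu_{\min}(E)}{\operatorname{Vol}(M,g)}=\sup\{t:\ \operatorname{tr}_gR^{h'}\ge t\,\mathrm{Id}\text{ for some Hermitian metric }h'\text{ on }E\}.\tag{2.6}$$

The next lemma is standard. We reduce it to (2.6) by Toma's argument from the appendix of [GKP].

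**Lemma 2.2.** *Let $\mathcal F_1,\mathcal F_2$ be torsion-free, with $\mu_{\min}(\mathcal F_j)\ge c_j$. Every nonzero torsion-free quotient $Q$ of $\mathcal F_1\otimes\mathcal F_2$ has $\mu(Q)\ge c_1+c_2$. Hence every morphism from $\mathcal F_1\otimes\mathcal F_2$ to a torsion-free sheaf with $\mu_{\max}<c_1+c_2$ is zero.*

*Proof.* Choose a modification $\pi:M'\to M$, with $M'$ smooth, such that the sheaves $\mathcal F_j'=\pi^*\mathcal F_j/\text{torsion}$ are locally free. Fix a Gauduchon metric $g'$ on $M'$. Define Gauduchon metrics $g_\varepsilon$ by
$$\omega_\varepsilon^{n-1}=\pi^*\omega_g^{n-1}+\varepsilon\,\omega_{g'}^{n-1}.$$
A torsion-free quotient of $\mathcal F_j'$ agrees, away from the exceptional locus, with a torsion-free quotient of $\mathcal F_j$. Exceptional divisors have degree zero against $\pi^*\omega_g^{n-1}$. Hence
$$\mu_{\min}^{g_\varepsilon}(\mathcal F_j')\ge c_j+\varepsilon\mu_{\min}^{g'}(\mathcal F_j').$$
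Taking tensor products of metrics in (2.6) gives $\mu_{\min}^{g_\varepsilon}(\mathcal F_1'\otimes\mathcal F_2')\ge c_1+c_2-O(\varepsilon)$. Apply this to the quotient $\pi^*Q/\text{torsion}$ and let $\varepsilon\to0$. ∎

## 3. Positive slope forces the torsion to vanish

No curvature sign is assumed in this section.

Call a saturated subsheaf $W\subset T_M$ *geodesic* if $\nabla_vw$ is a holomorphic section of $W$ for all local holomorphic sections $v,w$ of $W$. For such $W$, consider holomorphic curves $\gamma$ in $M_W$ with
$$\gamma'\in W,\qquad\nabla_t\gamma'=0.$$
Write $\gamma'=\sum\xi^\alpha w_\alpha$ in a local holomorphic frame of $W$. The second equation becomes
$$\sum(\xi^\alpha)'w_\alpha+\sum\xi^\alpha\xi^\beta\nabla_{w_\alpha}w_\beta=0.$$
We thus have an autonomous holomorphic ODE on the total space of $W|_{M_W}$. We call its solutions *$W$-geodesics*. They have constant speed, because also $\nabla_{\bar t}\gamma'=0$.

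**Proposition 3.1.** *Let $W\ne0$ be geodesic, with $T(W,T_M)=0$. Then the induced metric on $W|_{M_W}$ is Griffiths seminegative. Consequently $\deg_gW\le0$ for every Gauduchon metric $g$.*

*Proof.* Fix $p\in M_W$, a vector $x\in T_{M,p}$ and a unit vector $w\in W_p$. Choose a holomorphic curve $c(s)$ with $c(0)=p$ and $c'(0)=x$. Choose a holomorphic section $w(s)$ of $W$ along $c$ with $w(0)=w$ and $\nabla_sw(0)\perp W_p$. Thus $\nabla_sw(0)=B_xw$.

Let $f(s,\cdot)$ be the $W$-geodesic with initial velocity $w(s)$. The map $f$ is holomorphic in $(s,t)$. Put $\gamma=f(0,\cdot)$ and $J=\partial_sf|_{s=0}$.

*Step 1: $|J|^2$ is a polynomial.* Since $T(\partial_tf,\partial_sf)=0$ and $R$ has no $(2,0)$ part,
$$\nabla_t\partial_sf=\nabla_s\partial_tf,\qquad \nabla_t\nabla_t\partial_sf=\nabla_s\nabla_t\partial_tf=0.$$
As $J$ is holomorphic, the real function $u=|J|^2$ satisfies $u_{tt}=u_{\bar t\bar t}=0$. Therefore
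$$u(t)=u(0)+2\operatorname{Re}(u_t(0)\,t)+\kappa|t|^2.\tag{3.1}$$
By the CKL symmetry and (2.5),
$$\kappa=u_{t\bar t}(0)=|B_xw|^2-R(w,\bar w,x,\bar x)=-R^W(x,\bar x,w,\bar w).$$

Suppose that $\gamma$ continues analytically, as a $W$-geodesic in $M_W$, along a path in $\mathbb C$ starting at $0$. Then so does $f(s,\cdot)$ for small $s$, and (3.1) persists along the path. Since $u\ge0$, we get $\kappa\ge0$ once we show that such continuations reach arbitrarily large $|t|$.

*Step 2: continuation.* Let $r=\operatorname{rk}W$. The inclusion of $W$ defines a holomorphic section $\eta$ of $\Lambda^rT_M\otimes(\det W)^{-1}$ whose zero set is $M\setminus M_W$. Fix a smooth metric on this bundle and put $\psi=\log|\eta|^2$. Then $\psi$ is bounded above and its superlevel sets are compact in $M_W$. Also $i\partial\bar\partial\psi\ge-C\omega$ on $M_W$ for some $C\ge0$. So along any continuation of $\gamma$, the function
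$$\Phi(t)=\psi(\gamma(t))+(C+1)|t|^2$$
satisfies $\Phi_{t\bar t}\ge1$.

Suppose that all continuations stay in $|t|\le\rho$. The unit vectors of $W$ over $\{\psi\ge\psi(p)-(C+1)\rho^2\}$ form a compact set $K$. Choose $\delta>0$ such that every $W$-geodesic with initial velocity in $K$ exists on a disc of radius $2\delta$.

Start with $t_0=0$. Assume that $\gamma$ has been continued to $t_j$ with $\Phi(t_j)\ge\psi(p)+j\delta^2$. Then $\gamma'(t_j)\in K$, so $\gamma$ continues to the disc $|t-t_j|<2\delta$. The function $\Phi-|t-t_j|^2$ is subharmonic there. Hence some $t_{j+1}$ with $|t_{j+1}-t_j|=\delta$ satisfies $\Phi(t_{j+1})\ge\Phi(t_j)+\delta^2$.

Thus $\Phi(t_j)\to\infty$, contradicting $\Phi\le\sup\psi+(C+1)\rho^2$. This proves $\kappa\ge0$. The degree bound follows from the Chern–Weil formula. ∎

**Proposition 3.2.** *Let $E\subset T_M$ be a nonzero parallel subbundle with $T(E,E)\subset E$ and $T(E,E^\perp)=0$. If $\mu_{\min}(E)>0$ for some Gauduchon metric, then $T(E,E)=0$.*

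*Proof.* Put $c=\mu_{\min}(E)$. Let $V\subset E$ be the saturation of the image of $T:E\otimes E\to E$, and suppose that $V\ne0$. By Lemma 2.2, $m:=\mu_{\max}(V)\ge2c>0$.

*Step 1: choice of $W$.* Fix $0<\varepsilon<c/2$. On subsheaves $S\subset V$, the function
$$\phi(S)=\deg S-(m-\varepsilon)\operatorname{rk}S$$
has a finite positive supremum. Choose a saturated $W\subset V$ with $\phi(W)>\max(0,\sup\phi-\varepsilon)$. Then $W\ne0$. Comparing $W$ with smaller and larger subsheaves gives
$$\mu_{\min}(W)\ge m-2\varepsilon,\qquad\mu_{\max}(V/W)\le m,$$
where the second inequality is vacuous if $W=V$. Our choice of $\varepsilon$ ensures that
$$\mu_{\min}(W)+c>m,\qquad2\mu_{\min}(W)>m.\tag{3.2}$$

*Step 2: $W$ is central.* By (3.2) and Lemma 2.2, the morphism $T:W\otimes E\to V$ vanishes. Since $T(E,E^\perp)=0$, we get $T(W,T_M)=0$.

*Step 3: $W$ is geodesic.* Let $w$ be a local holomorphic section of $W$, and let $x,y$ be local holomorphic sections of $E$. By centrality, (2.4) reduces to
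$$R(w,\bar z)\,T(x,y)=R(T(x,y),\bar z)\,w=0.\tag{3.3}$$
The quadratic terms of (2.2) vanish on the triple $(w,x,y)$. Differentiating $T(w,\cdot)=0$, we obtain
$$(\nabla_wT)(x,y)=-(\nabla_xT)(y,w)-(\nabla_yT)(w,x)=T(y,\nabla_xw)+T(\nabla_yw,x).$$
As $E$ is parallel, it follows that $\nabla_w(T(x,y))$ takes values in the span of $T(E,E)$.

Now let $v$ be a local holomorphic section of $V$. On a dense open set, $V$ is a subbundle generated by the sections $T(x,y)$. On that set $\nabla_wv$ takes values in $V$, and (3.3) gives
$$\nabla_{\bar z}\nabla_wv=-R(w,\bar z)v=0.$$
By continuity, the smooth field $\nabla_wv$ is holomorphic on its whole domain. Since $V$ is saturated, it is a section of $V$.

Consequently $(w,v)\mapsto\nabla_wv \bmod W$ defines an $\mathcal O_M$-linear morphism $W\otimes W\to V/W$. It vanishes by (3.2) and Lemma 2.2, so $W$ is geodesic.

Proposition 3.1 now gives $\deg W\le0$, which contradicts (3.2). ∎

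**Proof of Theorem B.** Replace $g$ by a conformal Gauduchon metric, which preserves the hypothesis. By the Chern–Weil formula for $h'$, every torsion-free quotient of $T_M$ has slope at least the integral of the least eigenvalue of $\operatorname{tr}_gR^{h'}$. Hence $\mu_{\min}(T_M)>0$. Proposition 3.2 with $E=T_M$ gives $T=0$, so $h$ is Kähler.

By (2.6), $T_M$ has a metric of positive mean curvature. A compact Kähler manifold with this property is projective and rationally connected ([Ya, Corollary 1.5]; see also [LZZ, Theorem 1.7]). ∎

## 4. Quotients of the tangent bundle

From now on, degrees are taken with respect to the balanced metric $h$. For a saturated $S\subset T_M$, work on $M_S$ with orthonormal bases $e_\alpha$ of $S$ and $e_\lambda$ of $S^\perp$. Put
$$R_{PP}=\sum_{\lambda,\nu}R(e_\lambda,\bar e_\lambda,e_\nu,\bar e_\nu),\qquad R_{P\Pi}=\sum_{\lambda,\alpha}R(e_\lambda,\bar e_\lambda,e_\alpha,\bar e_\alpha).$$
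Then $\operatorname{Ric}_P=R_{PP}+R_{P\Pi}$ is the trace of $\operatorname{Ric}$ on $S^\perp$.

The next lemma is a Chern-connection version of Walczak's integral formula [Wa, Sv]. Related inequalities in the Kähler case appear in [ZZ1, ZZ2].

**Lemma 4.1.** *For every saturated $S\subsetneq T_M$,*
$$\deg(T_M/S)=\int_{M_S}\big(\operatorname{Ric}_P+|B|^2\big)\,dV\ \ge\ \int_{M_S}R_{PP}\,dV.\tag{4.1}$$

*Proof.* The equality is the Chern–Weil formula.

We use covariant derivative notation in a unitary frame. We have $\nabla_{\bar j}\Pi=B_j^*=\Pi B_j^*P$. Differentiating this identity shows that $P(\nabla_i\nabla_{\bar j}\Pi)\Pi=0$. The Ricci identity then gives $P(\nabla_{\bar j}\nabla_i\Pi)\Pi=-PR_{i\bar j}\Pi$. Differentiating $B_i=PB_i\Pi$ yields
$$\nabla_{\bar j}B_i=B_iB_j^*-B_j^*B_i-PR_{i\bar j}\Pi.$$
Define a $(1,0)$-form by $\theta(v)=\sum_i\langle B_iv,e_i\rangle$. Using the CKL symmetry in the curvature term,
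$$\sum_j\nabla_{\bar j}\theta_j=\Big|\sum_jB_j^*e_j\Big|^2-\sum_{i,j}\langle B_ie_j,B_je_i\rangle-R_{P\Pi}\ \ge\ -|B|^2-R_{P\Pi}.$$
The left side is integrable because $B\in L^2$. Multiplied by $dV$, it is a constant multiple of $d(\theta\wedge\omega^{n-1})$, because $h$ is balanced.

The analytic set $M\setminus M_S$ has real codimension at least four. So there are cutoff functions $0\le\chi_\nu\le1$, compactly supported in $M_S$, with $\chi_\nu\to1$ and $\|d\chi_\nu\|_{L^2}\to0$. Since $\theta\in L^2$, Stokes' theorem shows that the left side has integral zero. Hence $\int(R_{P\Pi}+|B|^2)\,dV\ge0$, which proves (4.1). ∎

**Proposition 4.2.** *If $H_a\ge0$, there is a parallel orthogonal decomposition $T_M=E\oplus N$ such that*

* *$R$ vanishes whenever one of its arguments lies in $N$ or $\bar N$;*
* *$E=0$ or $\mu_{\min}(E)>0$.*

*Proof.* Let $S$ be saturated of corank $p>0$, and put $b=a(p+1)/2$. The average of $H_a$ over the unit sphere of $S^\perp$ is
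$$\frac{2}{p(p+1)}\big(R_{PP}+b\operatorname{Ric}_P\big).$$
By (4.1),
$$(1+b)\deg(T_M/S)\ \ge\ \int(R_{PP}+b\operatorname{Ric}_P)\,dV+b\int|B|^2\,dV\ \ge\ 0.\tag{4.2}$$
Thus $\mu_{\min}(T_M)\ge0$. If it is positive, take $E=T_M$.

Otherwise, let $E$ be the last proper term of the Harder–Narasimhan filtration. Then $\deg(T_M/E)=0$, and either $E=0$ or $\mu_{\min}(E)>0$. Equality holds in (4.2) for $S=E$, so $H_a$ vanishes on $E^\perp$. If $a>0$, then (4.2) also gives $B=0$. If $a=0$, Lemma 2.1(1) gives $\operatorname{Ric}_P\ge0$, and $B=0$ follows from the equality in (4.1).

So $\Pi$ is parallel on $M_E$, and in particular holomorphic. It extends holomorphically to $M$, and by continuity the extension is a parallel orthogonal projection. Its image is $E$, because $E$ is saturated. Put $N=E^\perp$.

For $u\in N$ and $x\in E$, the vector $R(u,\bar z)x=R(x,\bar z)u$ lies in $E\cap N=0$. Together with the curvature symmetries, this shows that all mixed components of $R$ vanish. Polarizing $H_a|_N=0$ gives, on $N$,
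$$4R_{i\bar jk\bar l}+a\big(\operatorname{Ric}_{i\bar j}\delta_{kl}+\operatorname{Ric}_{k\bar j}\delta_{il}+\operatorname{Ric}_{i\bar l}\delta_{kj}+\operatorname{Ric}_{k\bar l}\delta_{ij}\big)=0.$$
Its trace is $(4+a(p+2))\operatorname{Ric}_{i\bar j}+a\operatorname{Ric}_P\,\delta_{ij}=0$. Tracing again gives $\operatorname{Ric}_P=0$. Hence $\operatorname{Ric}|_N=0$, and then $R|_N=0$. ∎

## 5. Splitting the universal cover

Assume that $H_a\ge0$, and let $T_M=E\oplus N$ be as in Proposition 4.2. Both summands are holomorphic, since they are parallel. If $N\ne0$, flatness gives $\mu_{\min}(N)=\mu_{\max}(N)=0$. To split the metric we must show that the torsion respects this decomposition.

**Lemma 5.1.** *For $u\in N$, we have $\nabla_uT=0$ and $T(u,T_M)\subset\ker\operatorname{Ric}$.*

*Proof.* The bundle $N$ has local parallel holomorphic frames, so it is geodesic. Its sphere bundles are compact, so $N$-geodesics of a given speed exist on discs of a uniform radius. By the monodromy theorem there is an entire $N$-geodesic $\gamma:\mathbb C\to M$ with $\gamma'(0)=u$.

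Since $R(\gamma',\overline{\gamma'})=0$, the bundle $\gamma^*T_M$ has a global parallel unitary frame. In this frame, the components of $T$ are bounded entire functions by (2.1), so they are constant. Thus $\nabla_uT=0$, and $A=T(\gamma',\cdot)$ is a constant matrix.

Fix a parallel field $x$ along $\gamma$, and consider the bounded family of Hermitian forms
$$q_t(y,z)=R_{\gamma(t)}(y,\bar z,x,\bar x).$$
We have $(\nabla_yR)(\gamma',\bar z)=0$, because $N$ is parallel and annihilates $R$. So (2.3) gives $\partial_tq_t(y,z)=-q_t(Ay,z)$. With the conjugate equation, this yields
$$q_t(y,z)=q_0(e^{-tA}y,e^{-tA}z).$$

Let $v$ lie in the generalized eigenspace of $A$ with eigenvalue $\lambda$. Then
$$q_t(v,v)=|e^{-\lambda t}|^2\,Q(t,\bar t)$$
for a polynomial $Q$, and this function is bounded on $\mathbb C$.

* If $\lambda\ne0$, then $Q$ tends to zero along the ray $t=-s\bar\lambda$, $s\to+\infty$. So $Q$ vanishes on this ray, and $q_0(v,v)=0$.
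* If $\lambda=0$, then $Q$ is constant. Its $t\bar t$ coefficient $q_0(Av,Av)$ therefore vanishes.

Since $x$ was arbitrary, the image of $A$ is spanned by vectors $v$ with $R(v,\bar v,x,\bar x)=0$ for all $x$. Now apply Lemma 2.1(2). ∎

**Proposition 5.2.** *We have $T(E,T_M)=0$, $T(N,N)\subset N$ and $\nabla T=0$.*

*Proof.* If the image of $T:N\otimes E\to T_M$ were nonzero, it would have positive degree by Lemma 2.2. By Lemma 5.1, its saturation lies generically in $\ker\operatorname{Ric}$, and so has nonpositive degree by the Chern–Weil formula. Hence $T(N,E)=0$.

The component $E\otimes E\to N$ of $T$ vanishes by Lemma 2.2. Proposition 3.2 then gives $T(E,E)=0$. Thus $T(E,T_M)=0$.

Since $E$ is parallel, every covariant derivative of $T$ also annihilates $E$. For $x\in E$, identity (2.2) therefore reduces to $\nabla_xT=0$. With Lemma 5.1 and (2.1), this gives $\nabla T=0$.

Finally, the component $N\otimes N\to E$ of $T$ is parallel. Its image is a flat parallel subbundle of $E$, hence a holomorphic direct summand of degree zero. As every nonzero quotient bundle of $E$ has positive degree, the image is zero. ∎

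The difference between the Levi-Civita and Chern connections is a linear combination of permutations of the real tensor $\langle T(\cdot,\cdot),\cdot\rangle$. By Proposition 5.2, it vanishes when any argument lies in the real bundle underlying $E$. So the decomposition is also Levi-Civita parallel.

By de Rham's theorem, the universal cover is an isometric product
$$\widetilde M=F\times G$$
of complete simply connected manifolds tangent to $E$ and $N$. The splitting is holomorphic, since both foliations are. The deck group $\Gamma$ preserves both foliations, so it acts diagonally. The factor $F$ has no torsion and is therefore Kähler.

The factor $G$ is Chern flat with parallel torsion, and we argue as in [Bo]. It has a global parallel unitary frame $e_i$. This frame is holomorphic, and $[e_i,e_j]=-T(e_i,e_j)$ has constant coefficients. The corresponding real vector fields have constant length, so they are complete. They integrate to a locally free transitive action of a simply connected complex Lie group. The orbit map is a covering, hence a biholomorphism. It identifies $G$ with that group, carrying a left-invariant metric.

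## 6. The Kähler factor is compact and rationally connected

Assume that $r=\dim F>0$. The $\Gamma$-translates of a compact set cover $F$, but the image of $\Gamma$ in the isometry group of $F$ need not be discrete.

**Lemma 6.1.** *There is a Hermitian holomorphic line bundle $L$ on $F$ with the following properties.*

1. *Its curvature form $\beta$ is $\Gamma$-invariant and uniformly equivalent to $\omega_F$.*
2. *The action of each $\gamma\in\Gamma$ on $F$ lifts to a unitary holomorphic automorphism of $L$.*
3. *The space $\mathcal H$ of $L^2$ holomorphic sections of $L$ is nonzero.*

*Proof.* The projections of complex two-forms on $M$ onto $\Lambda^{2,0}E^*$ and $\Lambda^{1,1}E^*$ are Levi-Civita parallel. They therefore commute with the Hodge Laplacian.

Let $\alpha$ be a real harmonic two-form on $M$. Its component in $\Lambda^{2,0}E^*$ is harmonic, hence closed, hence holomorphic. It vanishes by Lemma 2.2, applied to $E\otimes E\to\mathcal O_M$. Its component in $\Lambda^{1,1}E^*$ is closed and annihilates $N$. So the lift of this component is the pullback of a closed $\Gamma$-invariant $(1,1)$-form $\beta$ on $F$. The lift of $\alpha$ restricts to $\beta$ on each slice $F\times\{y\}$.

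The $E$-component $\omega_E$ of $\omega$ is Levi-Civita parallel, hence harmonic. Choose $\alpha$ close to $\omega_E$ with $[\alpha/2\pi]$ rational, and multiply it by a positive integer to make this class integral. Then $\beta$ satisfies (1), and $[\beta/2\pi]$ is integral on $F$. So $\beta$ is the curvature form of a Hermitian holomorphic line bundle $L$.

For $\gamma\in\Gamma$, the bundle $\gamma^*L\otimes L^{-1}$ is unitary flat. It is trivial as a flat bundle because $F$ is simply connected. This gives (2).

For (3), choose a compactly supported weight $\varphi$ that equals $r\log|z|^2$ in coordinates near a point and is smooth elsewhere. The Ricci curvature of $F$ is bounded, so
$$q\beta+\operatorname{Ric}(\omega_F)+i\partial\bar\partial\varphi\ge\omega_F$$
for large $q$. The Hörmander–Andreotti–Vesentini estimate on the complete Kähler manifold $F$ [De, Chapter VIII] gives an $L^2$ holomorphic section of $L^q$ that is nonzero at that point. Replace $L$ by $L^q$. ∎

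Let $\widehat\Gamma$ be the group of pairs consisting of an element of $\Gamma$ and a lift as in (2). It acts on sections of $\Omega_F^{\otimes m}\otimes L^\ell$, and it acts unitarily on $\mathcal H$.

**Lemma 6.2.** *There is a constant $C$ with the following property. Let $m,\ell\ge0$, and let $\mathcal S$ be a $\widehat\Gamma$-invariant, locally uniformly bounded family of holomorphic sections of $\Omega_F^{\otimes m}\otimes L^\ell$, not all zero. Then $m\le C\ell$.*

*Proof.* By (2.6), the bundle $E$ has a metric $h'$ with $\operatorname{tr}_hR^{h'}\ge c_0>0$. Lift it to a $\Gamma$-invariant metric on the pullback of $T_F$ to $F\times G$. Pull the sections back to $F\times G$, and measure them with $h'$ and the metric of $L$.

By Montel's theorem, we may replace $\mathcal S$ by its compact closure. By invariance and cocompactness, the supremum of $|s(p)|$ over $s\in\mathcal S$ and $p\in F\times G$ is attained. At a maximizing pair, the Bochner inequality gives
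$$0\ \ge\ \operatorname{tr}_h\,i\partial\bar\partial\log|s|^2\ \ge\ mc_0-\ell\sup\operatorname{tr}_h\beta.$$
Take $C=c_0^{-1}\sup\operatorname{tr}_h\beta$. ∎

**Proposition 6.3.** *The manifold $F$ is compact, projective and rationally connected.*

*Proof.* We first show that $\dim\mathcal H<\infty$, by a jet count in the spirit of Siegel's classical argument. Suppose that $\dim\mathcal H\ge\ell$. For $s_1,\dots,s_\ell$ in the unit ball of $\mathcal H$, consider
$$D(x_1,\dots,x_\ell)=\det\big(s_i(x_j)\big)\in H^0(F^\ell,L^{\boxtimes\ell}).$$
Some of these determinants are nonzero. Let $m$ be their least vanishing order, taken over all choices of the $s_i$ and all points $(x,\dots,x)$ of the diagonal.

All derivatives of $D$ of order less than $m$ vanish along the diagonal. The derivatives of order $m$ therefore define intrinsically a holomorphic section over $F$ of
$$(\Omega_F^{\oplus\ell})^{\otimes m}\otimes L^\ell=\big(\Omega_F^{\otimes m}\otimes L^\ell\big)^{\oplus\ell^m}.$$
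The components of these sections form a $\widehat\Gamma$-invariant family. They are not all zero, and they are locally uniformly bounded by the Cauchy estimates. Lemma 6.2 gives $m\le C\ell$.

On the other hand, $D$ is alternating. Use the same coordinates and the same frame of $L$ in each factor. Then every monomial $z_1^{\alpha_1}\cdots z_\ell^{\alpha_\ell}$ in the Taylor series of $D$ at $(x,\dots,x)$ has pairwise distinct multi-indices $\alpha_j\in\mathbb N^r$. Fix an integer $d>C$, and let $\nu$ be the number of multi-indices of degree less than $d$. Then
$$d(\ell-\nu)\le m\le C\ell.$$
So $\ell\le d\nu/(d-C)$, and $\mathcal H$ is finite-dimensional.

Let $s_i$ be an orthonormal basis of $\mathcal H$. The function $\sum|s_i|^2$ is continuous, $\Gamma$-invariant and not identically zero. Its integral is $\dim\mathcal H<\infty$. Choose a ball on which it is bounded below by a positive constant. If the complete manifold $F$ were noncompact, cocompactness would give infinitely many disjoint translates of this ball, and the integral would be infinite. Hence $F$ is compact. By Kodaira's theorem, $L$ is ample and $F$ is projective.

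Now apply Lemma 6.2 to the $L^2$ unit ball of $H^0(F,\Omega_F^{\otimes m}\otimes L^\ell)$. This gives
$$H^0(F,\Omega_F^{\otimes m}\otimes L^\ell)=0\qquad\text{whenever }m>C\ell.$$
By the criterion of Campana–Demailly–Peternell [CDP, Criterion 1.1], such a vanishing for one ample line bundle is equivalent to rational connectedness. ∎

## 7. End of the proofs, and sharpness

**Proof of Theorem A.** Part (1) follows from Sections 5 and 6. Since $F$ is compact, $\Gamma$ acts properly discontinuously and cocompactly on $G$.

Rational connectedness gives $H^q(F,\mathcal O_F)=0$ for $q>0$. By the holomorphic Lefschetz theorem, every automorphism of $F$ has a fixed point. So an element of $\Gamma$ that fixes a point of $G$ also fixes a point of $F\times G$, and is trivial. This proves (2). ∎

**Proof of Corollary C.** At every point, $H_a$ vanishes on $N$, which has rank $\dim G$.

In case (1), it follows that $\dim G\le2$. The compact Chern-flat manifold $Y$ is balanced, and a balanced metric in dimension at most two is Kähler. Hence $T=0$.

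In case (2), we show that $G$ is a point, so that $M=F$. If $\pi_1(M)$ is finite, then $G$ is a compact connected complex Lie group, hence a torus. It is simply connected, so it is a point. If $\dim G>0$, Chern flatness gives $\chi(Y)=0$, and so $\chi(M)=\chi(F)\chi(Y)=0$. Finally, positivity of $H_a$ at one point forces $N=0$. ∎

The following examples show that the hypotheses are sharp.

1. *The number three in Corollary C.* The product of the Iwasawa threefold and $\mathbb P^{n-3}$ is CKL and non-Kähler, with $H_0\ge0$. At each point, the zero set of $H_0$ is exactly one three-dimensional subspace.

2. *The restriction $k<n$ for $k$-Ricci curvature.* We use a known elliptic bundle (compare [Ni]). Let $X$ be a K3 surface of Picard number $20$, with a Ricci-flat Kähler form $\omega_X$. The periods of its holomorphic two-form $\sigma$ form a lattice $\Lambda\subset\mathbb C$. So there is a principal $\mathbb C/\Lambda$-bundle $\pi:M\to X$ with a holomorphic connection form $\vartheta$ satisfying $d\vartheta=\pi^*\sigma$. For the metric $\pi^*\omega_X+i\vartheta\wedge\bar\vartheta$, the splitting $T_M=\pi^*T_X\oplus\mathcal O_M$ is holomorphic and isometric. This metric is CKL with $\operatorname{Ric}=0$, and it is neither Kähler nor Chern flat. A threefold satisfying the conclusion of Theorem A must be one or the other.

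3. *The CKL condition.* It cannot be dropped from Theorem A, since Lin and Ren [LR] construct metrics of positive holomorphic sectional curvature on Hopf surfaces.
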